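# Containment for Unambiguous Register Automata on Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A register automaton reads words over an infinite domain and keeps finitely many data values for later tests. On infinite words, universality of such automata is undecidable even with one register. On finite words, unambiguity is known to restore decidability, but the general proofs count runs and do not apply to Büchi acceptance. We settle the question for infinite words over $(\mathbb N;=)$ and over $(\mathbb N;<,=)$. Over $(\mathbb N;=)$, containment in an unambiguous Büchi register automaton is in ExpSpace, and in PSpace when that automaton has a fixed number of registers. This holds even if the automata guess data values, and it extends to bounded ambiguity. Over $(\mathbb N;<,=)$, universality is undecidable for unambiguous Büchi automata with four registers and no guessing, although it is decidable on finite words.

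## 1 Introduction

An automaton is *unambiguous* if no input has two accepting runs. This restriction keeps much of the power of nondeterminism and often makes languages easier to compare. For finite automata, it brings universality and containment down to polynomial time [15]. On infinite words there is a further reason to study it: unambiguous Büchi automata recognise all $\omega$-regular languages [1], whereas deterministic ones do not.

For *register automata* [9], decidability itself is at stake, since universality is undecidable in general [11]. On finite words the effect of unambiguity is well understood. Mottet and Quaas [10] proved containment decidable for unambiguous automata over $(\mathbb N;=)$. The complexity was lowered by Barloy and Clemente [2], and then by Czerwiński, Mottet and Quaas [6]. Bojańczyk, Fijalkow, Klin and Moerman [4] gave an ExpTime equivalence algorithm that also handles ordered data and *guessing*, the ability to store a value that has not been read.

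Less is known for infinite words. There, universality is undecidable already with one register [7]. Containment is decidable for deterministic automata [5] and for automata with a name-allocation discipline [16]. To our knowledge, the unambiguous case has remained open. The algorithm of [4] expresses the number of accepting runs as a finite product of linear maps, and a Büchi condition has no such expression.

**Our contribution.** We answer the question for the natural numbers, with and without their order. An automaton is *$c$-ambiguous* if every word has at most $c$ accepting runs.

**Theorem 1.** *Let $\mathcal A$ and $\mathcal B$ be Büchi register automata with guessing over $(\mathbb N;=)$, where $\mathcal B$ is $c$-ambiguous and $c\ge1$ is given in unary. Deciding $L(\mathcal A)\subseteq L(\mathcal B)$ is in ExpSpace. It is PSpace-complete if the number of registers of $\mathcal B$ is fixed.*

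Universality and equivalence of unambiguous automata are therefore decidable within the same upper bounds.

The proof develops the main idea of [6]. That paper shows that a universal unambiguous automaton without guessing cannot reach a large *full set*, or sunflower, of states on one word. The private data of such states are interchangeable, and interchanging them produces a second accepting run. Without guessing, this argument carries over to infinite words with little change. With guessing its conclusion is false, as observed in [6]: one word may lead to infinitely many states.

We apply the sunflower argument to a different family of runs. We simplify a counterexample by renaming its data at infinitely many positions. The limit of this process may be accepted. If so, we find a run that has to be protected from the renaming, and we start again. A sunflower among the protected runs would let them take turns in visiting accepting locations. Thus only boundedly many runs ever need protection. Sunflowers are also used in [17], to simulate unambiguous automata on finite words by communication protocols.

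Runs can take turns because two data values can be exchanged. An order removes this symmetry, and on $\mathbb N$ it changes the answer.

**Theorem 2.** *Universality is undecidable for unambiguous Büchi register automata over $(\mathbb N;<,=)$ with four registers and without guessing.*

Emptiness is decidable for this model [12], and so is universality on finite words [4]. The dense order $(\mathbb Q;<,=)$ and timed Büchi automata are covered by neither theorem, and we leave them open.

## 2 Preliminaries

Let $\Sigma$ be a finite alphabet and $\mathbb D$ an infinite set of *data*. A *data word* is a finite or infinite sequence over $\Sigma\times\mathbb D$. We write $\operatorname{data}(x)$ for the set of data occurring in an object $x$.

A *register automaton with guessing* (GRA) has $k$ registers, finitely many *locations*, an initial location, a set of accepting locations, and finitely many edges $(\ell,\sigma,\varphi,\ell')$. Here $\sigma\in\Sigma$, and $\varphi$ is a Boolean combination of comparisons among the input datum, the current register values and the next register values. The comparisons use $=$, and in Section 5 also $<$. The automaton is *without guessing* (RA) if on every edge each register either keeps its value or receives the input datum.

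A *state* $\ell(\boldsymbol u)$ consists of a location and a tuple $\boldsymbol u\in(\mathbb D\cup\{\bot\})^k$. The initial state has the initial location and $\bot$ in all registers. There is a transition from $\ell(\boldsymbol u)$ to $\ell'(\boldsymbol u')$ on $(\sigma,d)$ if $(\boldsymbol u,d,\boldsymbol u')$ satisfies the constraint of some edge $(\ell,\sigma,\varphi,\ell')$.

A *run* is a sequence of states joined by transitions. It starts in the initial state unless we say otherwise. An infinite run is *accepting* if it visits accepting locations infinitely often. A state *accepts* an infinite word if some accepting run on that word starts in it. The language $L(\mathcal A)$ consists of the words accepted by the initial state. As in [6], unambiguous GRA and RA are called GURA and URA.

**Example 3.** Take a one-letter alphabet, and consider the words in which only finitely many pairs of neighbouring data are equal. A URA with one register accepts this language. It stores the previous datum and chooses the last equal pair, or decides at the start that there is none. From then on it stays in an accepting location as long as neighbours differ.

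Table 1 places our results among the known ones. Its last finite-word entry uses the fact that $\mathbb N$ and $\mathbb Q$ have the same finite order patterns.

| Model | Finite words | Infinite words |
|---|---|---|
| RA over $(\mathbb N;=)$ | undecidable [11] | undecidable with one register [7] |
| GURA over $(\mathbb N;=)$ | in ExpTime [4] | **in ExpSpace (Theorem 1)** |
| URA over $(\mathbb N;<,=)$ | in ExpTime [4] | **undecidable (Theorem 2)** |

*Table 1. The universality problem.*

## 3 Basic Notions for Deciding Containment

In this section and the next, data are compared only for equality. Fix a GRA $\mathcal A$ and a $c$-ambiguous GRA $\mathcal B$. A *counterexample* is a word in $L(\mathcal A)\setminus L(\mathcal B)$.

An infinite word may use every natural number. To have unused data available at all times, we work over an uncountable set $\mathbb D\supseteq\mathbb N$.

**Proposition 4.** *The automaton $\mathcal B$ is also $c$-ambiguous over $\mathbb D$. There is a counterexample over $\mathbb D$ if, and only if, there is one over $\mathbb N$.*

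*Proof.* A word together with finitely many runs involves countably many data, which can be mapped injectively into $\mathbb N$. This gives the first claim.

Over $\mathbb D$, an accepting run of $\mathcal B$ stores only data of its input word. Otherwise, exchanging an outside datum with unused ones would give infinitely many accepting runs. So acceptance by $\mathcal B$ is independent of the domain and invariant under injective renaming. A counterexample over $\mathbb N$ is therefore one over $\mathbb D$. Conversely, map a counterexample over $\mathbb D$, together with an accepting run of $\mathcal A$, injectively into $\mathbb N$. ∎

Permutations of $\mathbb D$ act on words, states and runs, leaving $\bot$ fixed. They preserve transitions and acceptance. The *type* of a tuple of states is its orbit under this action. It records the locations, the positions of $\bot$, and all equalities between register values. There are finitely many types of each length.

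*Cut $r$* of a sequence separates the positions up to $r$ from the later ones. It *shares* a datum if that datum occurs on both sides. A word has *width* at most $W$ if each cut shares at most $W$ data.

Words of bounded width can be written over a finite alphabet, in the manner familiar from name allocation [16]. A *code* is an infinite word over $\Sigma\times\{0,\dots,W\}\times\{\mathsf{old},\mathsf{new}\}$. To decode it, start with $W+1$ *slots* holding distinct data. The letter $(\sigma,i,\mathsf{old})$ outputs $\sigma$ and the content of slot $i$. The letter $(\sigma,i,\mathsf{new})$ first overwrites slot $i$ with a datum that has never been in a slot, and then does the same. The decoded word is unique up to a permutation of $\mathbb D$.

Every word of width at most $W$ has a code. Indeed, keep the currently shared data in slots, and put each new datum in a slot whose content is not shared.

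**Proposition 5.** *For a GRA with $n$ locations and $k$ registers, the codes of accepted words are recognised by a Büchi automaton with at most $n(W+2k+2)^k$ states. Its transitions can be tested in space polynomial in the size of the GRA and in $\log W$.*

*Proof.* Consider triples $(q,\boldsymbol s,E)$, where $q$ is a state, $\boldsymbol s$ is a tuple of $W+1$ distinct data, and $E\subseteq\operatorname{data}(q)\setminus\operatorname{data}(\boldsymbol s)$. The set $E$ holds register values that have left the slots. Initially $q$ is the initial state and $E=\emptyset$. A triple is accepting if the location of $q$ is.

On $(\sigma,i,\mathsf{old})$ let $\boldsymbol s'=\boldsymbol s$. On $(\sigma,i,\mathsf{new})$ obtain $\boldsymbol s'$ by replacing $s_i$ with any datum outside $\operatorname{data}(\boldsymbol s)\cup E$. In both cases take a transition from $q$ to some $q'$ on $(\sigma,s'_i)$, and put
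$$E'=\big((E\cup\operatorname{data}(\boldsymbol s))\cap\operatorname{data}(q')\big)\setminus\operatorname{data}(\boldsymbol s').$$

An accepting run on the decoded word directly gives an accepting run of this system. Conversely, take an accepting run of the system. For each datum, and each maximal time interval during which it is present in $(q,\boldsymbol s)$, substitute a separate value. This preserves all equalities and inequalities within each step, so we still have a run of the GRA. Within one such interval, the set $E$ prevents a datum from entering the slots twice. The word now read is thus a decoding of the code.

Permutations preserve the transitions of the system and their labels. Its quotient by permutations therefore accepts the same codes. An orbit is described by a location and, for each register, one of the following: $\bot$, a slot, one of $k$ names for elements of $E$, or one of $k$ names for other data. A transition between orbits is tested by enumerating the equality patterns of the data involved. ∎

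## 4 The Containment Problem for Büchi GURA over $(\mathbb N;=)$

Let $\mathcal A$ have $k_{\mathcal A}$ registers, and let $\mathcal B$ have $n$ locations and $k$ registers. Define
$$
\begin{aligned}
M&=n(k+1)^k c^{k+1}(k!)^2, &\qquad p&=k_{\mathcal A}+kM,\\
m&=1+n(p+ck+2k+1)^k, & W&=p+ckm.
\end{aligned}
$$
The main work is in the following lemma.

**Lemma 6.** *If there is a counterexample, then there is one of width at most $W$.*

We first derive the theorem from it.

*Proof of Theorem 1.* By Proposition 4 and Lemma 6, containment holds exactly when it holds between the two Büchi automata given by Proposition 5. The number $W$ and the size of the automaton for $\mathcal B$ are at most exponential in the input. Both are polynomial if $k$ is fixed.

A Büchi automaton has a complement automaton that can be explored in space polynomial in the size of the original [13]. A state of the automaton for $\mathcal A$ takes polynomially many bits. We guess an accepting lasso in the product of the latter with the complement automaton for $\mathcal B$, and apply Savitch's theorem. This gives both upper bounds.

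For PSpace-hardness, let $L(\mathcal B)$ be empty. Containment is then emptiness of a register automaton, which is PSpace-hard [7]. ∎

To prove Lemma 6, we make the cuts of a counterexample narrow one after another. The next example shows the difficulty.

**Example 7.** The automaton of Example 3 rejects $0\,0\,0\cdots$. Separating the data at successive cuts gives the words $0\,1\,2\cdots r\,r\,r\cdots$, all of which are rejected. Their limit $0\,1\,2\,3\cdots$ is accepted.

Now consider the run that postpones its choice forever. It is not accepting, but it always holds the previous datum. Had we protected the contents of its register, these separations would have been forbidden. We shall show that it always suffices to protect boundedly many such runs, together with boundedly many further conditions at a time.

### 4.1 Towers of Runs

A *witness of height $j$* consists of a counterexample $w=w_1w_2\cdots$, an accepting run $\alpha$ of $\mathcal A$ on $w$, and infinite runs $\beta^1,\dots,\beta^j$ of $\mathcal B$ on $w$. The runs $\beta^i$ need not be distinct. None of them is accepting, since $w\notin L(\mathcal B)$. We view a witness as a sequence $z=z_0z_1\cdots$ of *columns*
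$$z_r=(w_r,\alpha_r,\beta^1_r,\dots,\beta^j_r),$$
where $z_0$ has no letter. Its *type at time $r$* is the type of $(\beta^1_r,\dots,\beta^j_r)$.

Let $\tau$ be a type of $j$-tuples of states of $\mathcal B$.

- It is *persistent* if some witness of height $j$ has type $\tau$ infinitely often.
- For $j\geq1$, it is *looping* if there are $j$ runs on a common nonempty finite word, leading from a tuple of type $\tau$ to a tuple of type $\tau$, such that the last run enters an accepting location and the other runs do not.
- It is a *tower of height $j$* if it is persistent and, for every $1\le i\le j$, its restriction to the first $i$ components is looping.

A list of states is a *sunflower* if they have the same location, the same positions of $\bot$ and the same internal equalities, and every datum occurring in two members of the list occurs in all of them, in the same registers. These are essentially the full sets of [6]. Reordering a sunflower does not change its type.

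**Lemma 8.** *Every list of more than $M$ states of $\mathcal B$ has a sublist of length $c+1$ that is a sunflower.*

*Proof.* There are at most $n(k+1)^k$ types of single states. Hence more than $c^{k+1}(k!)^2$ members have the same type. After omitting $\bot$ and repeated entries, we may regard them as $d$-tuples of distinct data, for some $d\le k$.

Following Erdős and Rado [8], we show by induction on $d$ that more than $c^{d+1}(d!)^2$ such tuples suffice. This is clear for $d=0$. For $d>0$, take a maximal sublist of tuples with pairwise disjoint data. If it has more than $c$ members, we are done. Otherwise it contains at most $cd$ data, and every tuple contains one of them. So more than $c^d((d-1)!)^2$ tuples have the same datum in the same coordinate. Delete that coordinate and apply the induction hypothesis. ∎

**Lemma 9.** *Every tower has height at most $M$.*

*Proof.* Suppose that a tower has greater height. By persistence, some finite word leads simultaneously to all states of a tuple of that type. By Lemma 8, some components $i_0<\dots<i_c$ form a sunflower. Let $\theta$ be its type.

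The restriction of the tower to its first $i_c$ components is looping. Keeping only the runs $i_0,\dots,i_c$ shows that $\theta$ is looping too.

Now $\theta$ is invariant under reordering. So for every tuple of type $\theta$ and every chosen component, a renamed copy of the loop leads to another tuple of type $\theta$, and only the chosen component enters an accepting location on the way. Starting from the sunflower, choose the $c+1$ components in cyclic order forever.

This gives $c+1$ accepting runs on one word. They are pairwise different, since in each phase exactly one of them enters an accepting location. This contradicts $c$-ambiguity. ∎

Assume from now on that a counterexample exists. The type of the empty tuple is then a tower. **Fix a tower $\tau$ of maximal height $j$**, so that $j\le M$. A *$\tau$-witness* is a witness that has type $\tau$ infinitely often.

Let $\rho$ be a further run of $\mathcal B$ along a sequence of columns. We say that $\rho$ has a *mark* at time $r$ if the type at time $r$ is $\tau$ and the type of $(\beta^1_r,\dots,\beta^j_r,\rho_r)$ is persistent.

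**Lemma 10.** *For every $\tau$-witness and every $s$, there is $t>s$ such that every run of $\mathcal B$ on $w_1\cdots w_t$ has a mark in $(s,t]$.*

*Proof.* Every infinite run $\rho$ on $w$ has infinitely many marks. Indeed, adding $\rho$ gives a witness of height $j+1$. Among the times with type $\tau$, one extended type occurs infinitely often, and it is persistent by definition.

Suppose that there are arbitrarily long finite runs with no mark after $s$. For such a run of length $t$, record its locations, its positions of $\bot$, and all equalities among the data entries of the run and of $z_0,\dots,z_t$. There are finitely many records of each length, and they are closed under taking prefixes. König's lemma gives an infinite consistent sequence of records.

This sequence defines an equivalence relation on all data entries, which agrees with equality on the entries of $z$. Give each class that meets $z$ its value in $z$, and give the remaining classes distinct unused values. Transitions and marks depend only on the recorded information. We obtain an infinite run with no mark after $s$, a contradiction. ∎

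### 4.2 Thinning One Cut

Consider a witness $z$ of height $j$ and a cut $r$. Let $P$ be the set of data in the states of column $r$, so that $|P|\le p$. Let $H$ be the finite set of data outside $P$ that are shared by cut $r$ of $z$. For each $a\in H$, choose a separate datum $a'$ that occurs in none of the words and runs under consideration.

For $K\subseteq H$, let $\pi_K$ exchange $a$ and $a'$ for all $a\in H\setminus K$. *Thinning cut $r$ to $K$* means applying $\pi_K$ to the columns $z_0,\dots,z_r$ and leaving the later columns unchanged. It has the following properties.

- **(T1)** The runs remain runs, because $\pi_K$ fixes their states at time $r$. Their locations and the type at each time are unchanged.
- **(T2)** Cut $r$ now shares only data of $P\cup K$. The number of data shared by any other cut does not grow. Indeed, the occurrences of a datum are split into an earlier and a later part, and at most one part crosses a given cut.
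- **(T3)** Entries that are equal after the thinning were equal before it.

The new word might be accepted by $\mathcal B$. The next lemma chooses a small $K$ that avoids this, and it can preserve several such conditions at once. It is a finite-degree argument in the spirit of the linear methods of [4, 14].

A *test* is a pair $(X,Y)$ of sets of states of $\mathcal B$ such that all states of $X$ are reached on one finite word and all states of $Y$ accept one infinite word.

**Lemma 11.** *Let $(X_1,Y_1),\dots,(X_h,Y_h)$ be tests with $X_i\cap Y_i=\emptyset$. There is $K\subseteq H$ with $|K|\le ckh$ such that $\pi_K(X_i)\cap Y_i=\emptyset$ for all $i$.*

*Proof.* Put $f_i(K)=|\pi_K(X_i)\cap Y_i|$. If $u$ and $v$ are the two words of test $i$, then different states in this intersection give different accepting runs on $\pi_K(u)v$. Hence $f_i(K)\in\{0,\dots,c\}$.

Write
$$f_i(K)=\sum_{q\in X_i}[\pi_K(q)\in Y_i].$$
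Only finitely many summands are nonzero for some $K$. The summand for $q$ depends only on the membership in $K$ of those $a$ for which $a$ or $a'$ occurs in $q$. There are at most $k$ such $a$. So $f_i$ is a polynomial of degree at most $k$ in the indicator variables of $K$.

The function
$$g(K)=\prod_{i=1}^{h}\prod_{b=1}^{c}\big(b-f_i(K)\big)$$
is nonzero exactly when all $f_i(K)$ vanish. In particular $g(H)\ne0$. Thus $g$ is represented by a nonzero multilinear polynomial of degree at most $ckh$. Let $K$ be the variable set of an inclusion-minimal monomial with nonzero coefficient. Then $|K|\le ckh$, and $g(K)$ equals that coefficient. ∎

The basic example is the *rejection test*. Here $X$ consists of all states reached on $w_1\cdots w_r$, and $Y$ consists of all states accepting $w_{r+1}w_{r+2}\cdots$. If this test is among those used in Lemma 11, then thinning turns a $\tau$-witness into a $\tau$-witness.

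### 4.3 Thinning All Cuts

We now thin a whole interval of cuts. We must retain the conclusion of Lemma 10 for every run that could become accepting after later changes to the word.

**Lemma 12.** *Let $z$ be a $\tau$-witness whose cuts $0,\dots,s$ each share at most $W$ data. There are $t>s$ and a $\tau$-witness $z'$ with the following properties.*

1. *It agrees with $z$ on columns $0,\dots,s$ and has the same locations everywhere. Entries that are equal in $z'$ are equal in $z$.*
2. *Its cuts $0,\dots,t$ each share at most $W$ data.*
3. *Let $u$ be its word up to time $t$. Let $v$ be any infinite word such that all data common to $v$ and $z'_0\cdots z'_t$ are shared by cut $t$ of $z'$. Then every accepting run of $\mathcal B$ on $uv$ has a mark in $(s,t]$ with respect to $z'$.*

*Proof.* Take $t$ from Lemma 10. First thin cut $t$, using only the rejection test. The set $I$ of data now shared by this cut has at most $p+ck$ elements. All columns up to $t$ were renamed by one permutation, so every run of length $t$ still has a mark in $(s,t]$. Call the data in columns $0,\dots,t$ the *past*.

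*Representative continuations.* Consider pairs $(q,v)$ such that the state $q$ accepts $v$. The *pattern* of such a pair consists of the orbit of $q$ under the permutations fixing $I$ pointwise, and the set of registers of $q$ with values in $\operatorname{data}(v)\setminus I$. There are at most $n(|I|+2k+1)^k\le m-1$ patterns. Choose a pair $(q_i,v_i)$ for each pattern that occurs. By renaming, we may assume that $v_i$ meets the past only in $I$.

*The remaining cuts.* We thin the cuts $r=s+1,\dots,t-1$ in turn. For the current witness and every $i$, we maintain:

> $(*_i)$ Every accepting run on $w_1\cdots w_tv_i$ has a mark in $(s,t]$.

These conditions hold at the start. At cut $r$, let $X$ be the set of end states of runs on $w_1\cdots w_r$ with no mark in $(s,r]$. Let $Y_i$ be the set of states from which $w_{r+1}\cdots w_tv_i$ has an accepting run with no mark in $(r,t]$. Then $(X,Y_i)$ is a test, and $(*_i)$ says that $X\cap Y_i=\emptyset$.

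Thinning replaces $X$ by $\pi_K(X)$ and leaves $Y_i$ unchanged. Apply Lemma 11 to these tests and the rejection test, with the data $a'$ chosen outside all $v_i$. We get a $\tau$-witness that satisfies every $(*_i)$ and whose cut $r$ shares at most $p+ckm=W$ data. Throughout, each $v_i$ meets the past only in $I$, and cut $t$ shares only data of $I$.

*Arbitrary continuations.* Suppose that property 3 fails for the resulting witness. Then some run of length $t$ with no mark in $(s,t]$ ends in a state $q$ that accepts a word $v$, and $v$ meets the past only in $I$. Let $(q_i,v_i)$ have the same pattern as $(q,v)$, and let $J$ be the set of registers in this pattern.

In both $q$ and $q_i$, the values of the registers in $J$ lie outside the past and outside $I$. So there is a permutation $\pi$, fixing the past and $I$ pointwise, such that $\pi(q)$ agrees with $q_i$ on $J$. We may also require $\pi$ to send all other data of $q$ outside the past and $I$ to data that do not occur in $v_i$.

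The states $\pi(q)$ and $q_i$ have the same type. They agree in every register in which either holds a datum of $I\cup\operatorname{data}(v_i)$. Hence a permutation fixing $v_i$ maps $q_i$ to $\pi(q)$, and so $\pi(q)$ accepts $v_i$. Since $\pi$ fixes the past, $\pi(q)$ is also the end state of a run with no mark in $(s,t]$. This contradicts $(*_i)$.

Finally, columns $0,\dots,s$ have been changed by a single permutation, the composition of those used above. Apply its inverse to the whole witness and call the result $z'$. Property 3 is preserved, and properties 1 and 2 follow from (T1)–(T3). ∎

*Proof of Lemma 6.* Start with any $\tau$-witness $z^0$ and with $s_0=0$. Column $0$ contains no data, so Lemma 12 applies. Iterating it gives $\tau$-witnesses $z^0,z^1,\dots$ and times $s_0<s_1<\cdots$ such that $z^{h+1}$ agrees with $z^h$ up to $s_h$. Let $z^\infty$ be the limit sequence of columns, and let $w^\infty$ be its word.

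The limit runs have the same locations as those of $z^0$. So $\mathcal A$ accepts $w^\infty$, and each $\beta^i$ eventually avoids accepting locations.

Let $r\le s_h$. A datum shared by cut $r$ of $z^\infty$ is shared by that cut in all sufficiently late witnesses. By property 1, it is shared by that cut in $z^h$. This has two consequences. By property 2, the word $w^\infty$ has width at most $W$. By property 3, every accepting run of $\mathcal B$ on $w^\infty$ has a mark in each interval $(s_h,s_{h+1}]$.

Suppose that such a run $\rho$ exists. Then one persistent type $\tau'$ extending $\tau$ is the type of $(\beta^1_r,\dots,\beta^j_r,\rho_r)$ for infinitely many $r$. Choose two such times, both after the last accepting visit of any $\beta^i$, between which $\rho$ enters an accepting location. They show that $\tau'$ is looping. Thus $\tau'$ is a tower of height $j+1$, contrary to the choice of $\tau$.

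Hence $\mathcal B$ rejects $w^\infty$, which is the required counterexample. ∎

## 5 Universality for Büchi URA over $(\mathbb N;<,=)$

We reduce from the domino problem. An instance is a finite set $T$ of tiles with horizontal and vertical matching relations. Berger [3] proved that it is undecidable whether $T$ tiles the plane. By compactness, this holds exactly when $T$ tiles the $N\times N$ square for every $N$.

The reduction has two parts. First we define a check, performed on behalf of one datum, that many data can pass together only if a large square can be tiled. Then we build a URA that rejects a word exactly when infinitely many data eventually keep passing this check.

A letter of $\Sigma$ consists of a tile, an optional *star*, and a *level* in $\{0,1,2,3\}$. Letters of level at least $1$ end a *row*, those of level at least $2$ end a *block*, and those of level $3$ end an *epoch*. The first block of an epoch is its *roster*, and the other blocks are *tables*. The *head* of a table is its first datum.

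A number $a$ *passes* an epoch if the following conditions hold. Otherwise it *fails*.

- **(P1)** The data of the roster are strictly increasing and include $a$.
- **(P2)** Some table has head $a$. In the subsequence of heads that are at most $a$, every head smaller than $a$ is immediately followed by $a$.
- **(P3)** Suppose that $a$ occurs in a table and that a head smaller than $a$ has already been read in the epoch. Let $b$ be the last such head. Then this occurrence of $a$ is immediately followed by $b$ in the same row.
- **(P4)** If $a$ occurs in a table, it occurs exactly once in each row of that table. The tiles at these occurrences match vertically from each row to the next, and at least one of the occurrences is starred.
- **(P5)** In every row of a table, neighbouring tiles match horizontally and at most one letter is starred.

A deterministic automaton can decide whether $a$ passes, using one register for $a$ and one auxiliary register. The latter holds the previous datum during the roster, and the last head smaller than $a$ afterwards. The check also works if $a$ is loaded only when it appears on the roster.

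**Lemma 13.** *If $N$ different numbers pass one epoch, then $T$ tiles the $N\times N$ square. Conversely, if $T$ tiles this square, then some epoch is passed by all of $1,\dots,N$.*

*Proof.* Let $a_1<\dots<a_N$ pass an epoch. Choose a table $B_1$ with head $a_1$. For $i\ge2$, let $B_i$ be the first table after $B_{i-1}$ with head at most $a_i$. By (P2), it exists and its head is $a_i$.

All tables after $B_{i-1}$, up to and including $B_N$, have heads at least $a_i$. So during $B_N$, the last head smaller than $a_i$ is $a_{i-1}$. By (P4), the number $a_N$ occurs in every row of $B_N$. By (P3), every row therefore contains the factor $a_Na_{N-1}\cdots a_1$.

Each $a_i$ is starred in some row, and no row has two stars. Hence $B_N$ has at least $N$ rows. By (P4) and (P5), the tiles on these factors in the first $N$ rows form a correctly tiled square.

For the converse, let $S$ be a nonempty decreasing list of numbers from $\{1,\dots,N\}$. Let $B(S)$ be a table with $|S|$ rows, each carrying the data $S$. Label it with a correct square tiling and put stars on the diagonal.

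Define a sequence of tables $E(S)$ recursively. It is the concatenation of
$$B(dS)\,E(dS)\qquad\text{for } d=N,N-1,\dots,b+1,$$
where $b$ is the first element of $S$. For the empty list $\varepsilon$, take $b=0$. The epoch consists of the roster $1,\dots,N$ followed by $E(\varepsilon)$.

Fix $a\in\{1,\dots,N\}$. Conditions (P1), (P4) and (P5) are immediate, and $B(a)$ has head $a$. A table $B(S)$ with head smaller than $a$ is followed by $E(S)$, in which all heads before $B(aS)$ exceed $a$. This proves (P2).

For (P3), a table containing $a$ has a list ending in $aS$ for some $S$. It is either $B(aS)$ or part of $E(aS)$. If $S$ is empty, no head smaller than $a$ has been read. Otherwise the last such head is that of $B(S)$. It is the first element of $S$, which indeed follows $a$ in every row. ∎

In a word with infinitely many epochs, call a number *stable* if it passes all but finitely many of them.

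**Lemma 14.** *One can construct a Büchi URA with four registers that rejects exactly the words with infinitely many epochs and infinitely many stable numbers.*

*Proof.* We first describe a deterministic procedure, a *sweep with floor $a$*, where $a\in\mathbb N\cup\{-\infty\}$. It starts with $x=\infty$ and repeats two steps.

1. Read the next epoch and find its largest datum strictly between $a$ and $x$. If there is none, the sweep is *complete*. Otherwise let $x$ be that datum.
2. Read further epochs until $x$ fails one of them.

After a complete sweep, the automaton visits an accepting location and begins another sweep. The values $\pm\infty$ are represented in the locations. Apart from the floor, two registers suffice: one holds $x$, and the other serves for the search or for the check. The locations record which register has which role, so no copying is needed.

On a word with infinitely many epochs, infinitely many sweeps are completed if, and only if, no stable number exceeds $a$. Suppose first that there is no such number. Then step 2 always ends, and $x$ decreases in $\mathbb N$, so every sweep is completed. Now suppose that $b>a$ is stable, and consider a sweep that begins after the last failure of $b$. The number $b$ occurs in every remaining epoch, so step 1 never moves below it. If $x$ reaches $b$, step 2 never ends. This sweep is not completed.

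The automaton initially chooses one of three branches.

*Finitely many epochs.* It chooses the last letter of level $3$, or decides that there is none, and verifies this choice.

*No stable number.* It performs sweeps with floor $-\infty$.

*A largest stable number.* It chooses an epoch $i$ and loads a number $a$ from its roster. It checks that $a$ passes epoch $i$ and all later epochs. From epoch $i+1$ onwards, it also performs sweeps with floor $a$. The check and the sweeps use two registers each.

To make $i$ unique, this branch also verifies that $a$ fails epoch $i-1$, if $i>1$. While reading epoch $i-1$, it chooses one of three mutually exclusive reasons.

- The roster is not strictly increasing. This is checked directly.
- The roster is strictly increasing and contains $a$. The automaton loads that entry, checks that it fails, and later compares it with $a$.
- The roster is strictly increasing and omits $a$. The automaton chooses a gap between consecutive entries, or one of the two outer gaps. It stores the endpoints and later checks that $a$ lies in the gap.

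At most two values are retained for this purpose. They are no longer needed when the sweeps begin, so four registers suffice. Every stored value is taken from the input.

In the last two branches, accepting locations are visited only on completing a sweep. These branches therefore accept only words with infinitely many epochs. Among such words, the second branch accepts exactly those with no stable number, and the third accepts exactly those with a largest stable number.

The three branches thus accept disjoint languages. In the first, the choice is unique, and the second is deterministic. In the third, $a$ must be the largest stable number, $i$ must be the first epoch from which it always passes, and the reason for its last failure is determined. Hence the automaton is unambiguous. Since a nonempty subset of $\mathbb N$ has a largest element exactly when it is finite, the automaton rejects the stated words. ∎

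*Proof of Theorem 2.* Take the automaton of Lemma 14. If it rejects a word, then for every $N$ some $N$ stable numbers pass a common epoch. By Lemma 13, the set $T$ tiles every square.

Conversely, suppose that $T$ tiles every square. Concatenate the epochs given by Lemma 13 for $N=1,2,3,\dots$. Every positive integer is stable in this word, so the word is rejected.

The automaton is therefore universal if, and only if, $T$ does not tile the plane. ∎
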